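\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Multiple topological recurrence without measurable recurrence]{Polynomial multiple topological recurrence does not imply measurable recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every countably infinite abelian group we construct a set $S$ such that every translate of $S$, with $0$ removed, is a set of polynomial multiple topological recurrence of all orders, but is not a set of single measurable recurrence. We find the exact density threshold for a set $A$ with $(A-A)\cap S=\varnothing$. For example, there is $A\subseteq\Z$ of upper Banach density arbitrarily close to $1/2$ such that every finite colouring of $\Z$ has arbitrarily long monochromatic arithmetic progressions with common difference outside $A-A$. This strengthens theorems of K\v{r}\'{\i}\v{z} and Griesmer and a result announced by Liu, Wu, Yang and Zhang, and it answers several questions of Griesmer.
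\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite abelian group, $d^*$ is upper Banach density, $[n]=\{1,\dots,n\}$, $\Z_m=\Z/m\Z$ and $\T=\R/\Z$.

A set $S\subseteq G$ is a \emph{set of measurable recurrence} if, for every probability preserving action $(X,\mu,T)$ of $G$ and every $D$ with $\mu(D)>0$, some $s\in S$ has $\mu(D\cap T^sD)>0$. It is a \emph{set of topological recurrence} if, for every minimal action of $G$ on a compact metric space and every nonempty open $U$, some $s\in S$ has $U\cap T^sU\neq\varnothing$. Equivalently, every finite colouring of $G$ has a monochromatic pair $x,x+s$ with $s\in S$; see \cite[Proposition 2.9]{G17}. The \emph{Bohr topology} is the weakest topology making all characters $G\to\T$ continuous. A set is \emph{piecewise syndetic} if some finite union of its translates contains a translate of every finite set.

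\subsection{Previous results}
Measurable recurrence implies topological recurrence. The following are the strongest earlier results that I know of on the failure of the converse.

\begin{itemize}
\item K\v{r}\'{\i}\v{z} \cite{Kriz} found a set of topological recurrence in $\Z$ that is not a set of measurable recurrence. Forrest \cite{Forrest} did the same in $\bigoplus_\N\Z_2$. Griesmer \cite{G21b} found such a set inside $E-E$ for every infinite $E\subseteq\Z$.
\item Griesmer \cite{G17} found $S\subseteq\bigoplus_\N\Z_2$ that is not a set of measurable recurrence, although every translate of $S$ is a set of topological recurrence. As noted there, one translate of that set, with $0$ removed, is a set of measurable recurrence.
\item With the weaker conclusion that $S$ is dense in the Bohr topology, Griesmer gave examples in $\bigoplus_\N\Z_p$ for $p$ prime \cite{G16} and in $\Z$ \cite{G21a}.
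\item Liu, Wu, Yang and Zhang \cite{LWYZ} proved a lower bound for the chromatic number of Cayley graphs of Hamming balls in $\Z_p^n$. They announced \cite[Theorem 1.6]{LWYZ} that every countably infinite abelian group contains a set of topological recurrence that is not a set of measurable recurrence. That statement does not involve translates.
\end{itemize}

All of these concern single recurrence. Reiher, R\"odl and Sales \cite{RRS} separated colouring from density for longer progressions in a different sense: they restrict the points of the progression, whereas we restrict its common difference.

\subsection{New results}
A map $p$ between abelian groups is a \emph{polynomial of degree at most $d$} if $\Delta_{h_0}\cdots\Delta_{h_d}p=0$ for all $h_0,\dots,h_d$, where $\Delta_hp(g)=p(g+h)-p(g)$. A \emph{system} on $G$ is a finite set $P$ of polynomials from $G$ to some abelian group $\Gamma$, all vanishing at $0$. Call $S\subseteq G$ \emph{$(P,r)$-large} if for every $c:\Gamma\to[r]$ there are $x\in\Gamma$ and $s\in S$ with
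\[
c(x+p(s))=c(x)\qquad\text{for all }p\in P.
\]
For $d,k,r\geq1$, call $S$
\begin{itemize}
\item \emph{$(d,k,r)$-large} if it is $(P,r)$-large for every system $P$ of at most $k$ polynomials of degree at most $d$, with any target group;
\item \emph{$(d,k)$-large} if it is $(d,k,r)$-large for all $r$;
\item \emph{$(d,k)$-dense} if every translate of $S$ is $(d,k)$-large;
\item \emph{polynomially large} if it is $(d,k)$-large for all $d,k$.
\end{itemize}
Colourings pull back under homomorphisms, so the $(1,1)$-large sets are exactly the sets of topological recurrence. A polynomially large set is a set of multiple topological recurrence of every order, for commuting transformations and along polynomials (Lemma \ref{basic}(ii)).

If $G$ has bounded exponent, let $m(G)\geq2$ be the least positive integer $m$ for which $mG$ is finite. Put
\[
\delta(G)=\begin{cases}\lfloor m(G)/2\rfloor/m(G)&\text{if $G$ has bounded exponent,}\\ 1/2&\text{otherwise.}\end{cases}
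\]

\begin{main}\label{A}
Let $G$ be a countably infinite abelian group, $0<\delta<\delta(G)$ and $\eps>0$. There are $S,A,A'\subseteq G$ such that:
\begin{enumerate}
\item[(a)] for every $g\in G$, the set $(S-g)\setminus\{0\}$ is polynomially large;
\item[(b)] for no $g\in G$ is $(S-g)\setminus\{0\}$ a set of measurable recurrence;
\item[(c)] $d^*(A)\geq\delta$ and $(A-A)\cap S=\varnothing$;
\item[(d)] $d^*(A')>1-\eps$ and $A'+S$ is not piecewise syndetic.
\end{enumerate}
The range of $\delta$ is exact. If $d^*(A)\geq\delta(G)$, then $A-A$ contains a Bohr neighbourhood of $0$, and so meets every set of topological recurrence.
\end{main}

Note that (c) forces $0\notin S$, so $S$ itself is not a set of measurable recurrence. The set $S$ can be found inside any set in which it could possibly lie.

\begin{main}\label{B}
Suppose that every translate of $E\subseteq G$ is a set of topological recurrence. For $0<\delta<\delta(G)$ and $\eps>0$ there are $S\subseteq E$ and $A,A'\subseteq G$ satisfying \textup{(b)}, \textup{(c)}, \textup{(d)} and
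\begin{enumerate}
\item[(a$'$)] whenever $E$ is $(d,k)$-dense, $(S-g)\setminus\{0\}$ is $(d,k)$-large for every $g\in G$.
\end{enumerate}
\end{main}

In the integers, measurable recurrence can be made to fail for all polynomial images at once.

\begin{main}\label{C}
For $G=\Z$, the set $S$ in Theorem \ref{A} can be chosen so that $\pi(S)\setminus\{0\}$ is not a set of measurable recurrence for any nonconstant $\pi\in\Z[x]$.
\end{main}

Theorem \ref{A} improves the main theorem of \cite{G17} in three ways. Single topological recurrence becomes polynomial multiple recurrence, the group is arbitrary, and measurable recurrence fails for every translate. It also contains the statement announced in \cite{LWYZ}. To my knowledge the first improvement is new even for three-term progressions in $\Z$, with no translates.

Theorem \ref{A} gives negative answers, in every $G$, to Questions 1.5, 2.2(ii)--(iii), 2.11(ii)--(iii) and 2.16 of \cite{G17}. Both parts of Question 3.6 there have positive answers:
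\begin{itemize}
\item With $S$ as in Theorem \ref{C}, the set of positive cubes $\{|s|^3:s\in S\}$ is not a set of measurable recurrence. It is polynomially large, as one sees by applying (a) to the polynomials $p(t^3)$ and $p(-t^3)$.
\item The set $\{\lfloor n^{5/2}\rfloor:n\in\N\}$ is equidistributed (see \cite{G17}), so Theorem \ref{B} applies to it.
\end{itemize}
We do not address Katznelson's question of whether Bohr recurrence implies topological recurrence.

\subsection{Method and credit}
The main step is Theorem \ref{core}. It is a polynomial van der Waerden theorem in which the allowed differences all increase one function $\Z_m^N\to\Z_m$ by exactly $1$, simultaneously, at most points. This property survives substitution of one set of differences into another. That observation abstracts the iterated majority construction of \cite{G17}.

To prove Theorem \ref{core} we follow Shelah's proof of the Hales--Jewett theorem \cite{Shelah}, combined with the PET induction of Bergelson and Leibman \cite{BL96,BL99}. We replace the pigeonhole principle by a Kneser-type theorem for $\Z^n$ (Theorem \ref{hamming}). The proof of the latter adapts the Borsuk--Ulam method of Farah and Solecki \cite{FS} and Sabok \cite{Sabok}; see also \cite{SS,LWYZ}. In particular, averaging over the orbit of a large auxiliary cyclic group of prime order is an idea from \cite{Sabok}. The scheme of copying finite examples into $G$ by characters and then gluing them goes back to K\v{r}\'{\i}\v{z} and Ruzsa; see \cite{G21b}.

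\section{Large sets}

We use the following fact twice. If $B$ is a Bohr neighbourhood of $0$, then $G$ has a finite colouring in which any two points of the same colour differ by an element of $B$. To obtain one, pull back a fine partition of a torus.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] For each $d,k$ there is a system $P_{d,k}$ on $G$ such that the $(d,k,r)$-large sets are exactly the $(P_{d,k},r)$-large sets. Every $(d,k,r)$-large set has a finite $(d,k,r)$-large subset. Homomorphic images of $(d,k,r)$-large sets are $(d,k,r)$-large.
\item[(ii)] Let $S$ be $(d,k)$-large and let $P$ be a system of at most $k$ polynomials $G\to\Gamma$ of degree at most $d$. For every minimal action $T$ of $\Gamma$ on a compact Hausdorff space and every nonempty open $U$, there are $s\in S$ and $y\in U$ with $T^{p(s)}y\in U$ for all $p\in P$.
\item[(iii)] Let $S$ be $(d,k)$-large, let $B$ be a Bohr neighbourhood of $0$, and let $\pi:G\to G$ be a polynomial of degree at most $d$ with $\pi(0)=0$. Then $\{s\in S:\pi(s)\in B\}$ is $(d,k)$-large.
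\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U_d$ be the abelian group generated by symbols $\langle g\rangle$, $g\in G$, subject to $\langle0\rangle=0$ and the relations saying that $g\mapsto\langle g\rangle$ has degree at most $d$. Let $u_i:G\to U_d^k$ put $\langle g\rangle$ in coordinate $i$ and $0$ elsewhere, and let $P_{d,k}=\{u_1,\dots,u_k\}$. Given $p_1,\dots,p_k:G\to\Gamma$ of degree at most $d$ vanishing at $0$, there is a homomorphism $\theta:U_d^k\to\Gamma$ with $\theta u_i=p_i$. Pulling colourings back by $\theta$ proves the first assertion.

The second follows from compactness of the space of $r$-colourings of $U_d^k$, since each pair $(x,s)$ works for an open set of colourings. The third holds because composing with a homomorphism does not increase degree.

(ii) Cover the space by $T^{-\gamma_1}U,\dots,T^{-\gamma_r}U$ and fix a point $y_0$. Colour $x\in\Gamma$ by the least $j$ with $T^{x+\gamma_j}y_0\in U$, and apply the definition.

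(iii) Take a finite colouring $c_0$ of $G$ adapted to $B$ as above. Given a nonempty system $P$ and a colouring $c$ of $\Gamma$, apply the largeness of $S$ to the polynomials $(p,\pi):G\to\Gamma\times G$, $p\in P$, and the colouring $(c,c_0)$.
\end{proof}

\begin{lemma}\label{perturb}
Let $E$ be $(d,k)$-dense and let $F\subseteq G\setminus\{0\}$ be $(d,k,r)$-large. Let $\pi:G\to G$ be a polynomial of degree at most $d$, and let $W\supseteq\pi(F)$ be Bohr open. Then
$E^*=\{s\in E\setminus\{0\}:\pi(s)\in W\}$ is $(d,k,r)$-large.
\end{lemma}

\begin{proof}
For each $f\in F$ the set $E^*-f$ is $(d,k)$-large. To see this, start from $E-f$ and apply Lemma \ref{basic}(iii) twice: first with $t\mapsto\pi(f+t)-\pi(f)$ and $B=W-\pi(f)$, then with the identity and $B=G\setminus\{-f\}$. The latter is a Bohr neighbourhood of $0$ because characters separate points.

Let $P$ be a system of at most $k$ polynomials $G\to\Gamma$ of degree at most $d$, and let $c:\Gamma\to[r]$. Let $Y$ be a minimal subsystem of the orbit closure of $c$ in $[r]^\Gamma$, under $(T^\gamma y)(x)=y(x+\gamma)$. Since $F$ is $(P,r)$-large and $Y$ is invariant, there are $f\in F$ and $i\in[r]$ for which the open set
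\[
U=\{y\in Y:y(0)=i\text{ and }y(p(f))=i\text{ for all }p\in P\}
\]
is nonempty. Apply Lemma \ref{basic}(ii) to $E^*-f$ and the polynomials $t\mapsto p(f+t)-p(f)$. We get $s\in E^*$ and $y\in U$ with $T^{p(s)-p(f)}y\in U$ for all $p\in P$. Thus $y(p(s))=i=y(0)$ for all $p\in P$. As $y$ is in the orbit closure of $c$, a translate of this finite pattern occurs in $c$.
\end{proof}

\section{A Kneser-type theorem in $\Z^n$}

Write $\one=(1,\dots,1)$. It matters that the bound in the next theorem does not depend on $n$.

\begin{theorem}\label{hamming}
For every $c:\Z^n\to[r]$ there are $x,y\in\Z^n$ with $c(x)=c(y)$ such that $y_i-x_i=1$ for all but at most $2r-2$ indices $i$.
\end{theorem}

We use the following case of Dold's theorem \cite{Dold}; see also \cite[Section 6.2]{Matousek}. \emph{Let $q$ be prime, and let $\Z_q$ act orthogonally on $\R^L$, freely away from $0$. Then every continuous equivariant map from an $(L-1)$-connected $\Z_q$-space to $\R^L$ has a zero.}

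\begin{proof}
Assume $r\geq2$, and fix an odd prime $q>n$. Let $\mathcal F$ be the set of right-continuous step functions $a:\R\to\Z^n$, with finitely many jumps in each bounded interval, such that
\[
a(t+q)=a(t)-q\one .
\]
The distance between $a$ and $b$ is the Lebesgue measure of $\{t\in[0,q):a(t)\neq b(t)\}$. Let $J(a)$ count the pairs $(i,t)\in[n]\times\R/q\Z$ such that $a_i$ jumps at $t$, and let $\mathcal F_j=\{a:J(a)\leq j\}$. The map
\[
(\tau a)(t)=a(t+1)+\one
\]
is an isometry, preserves $J$, and satisfies $\tau^q=\mathrm{id}$. So $\Z_q$ acts on each $\mathcal F_j$. The function $a^0(t)=-q\lfloor t/q\rfloor\one$ lies in $\mathcal F_n$.

\emph{The inclusion $\mathcal F_j\to\mathcal F_{j+2}$ is null-homotopic for $j\geq n$.} For $0\leq u\leq nq$, define $H_ua\in\mathcal F$ by setting, for $t\in[0,q)$,
\[
(H_ua)_i(t)=\begin{cases}0&\text{if }(i-1)q+t<u,\\ a_i(t)&\text{otherwise.}\end{cases}
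\]
This is $1$-Lipschitz in each of $u$ and $a$, with $H_0a=a$ and $H_{nq}a=a^0$. Every coordinate of $a$ has at least one jump per period, and a completely overwritten coordinate has exactly one. At most one coordinate is partly overwritten, and it gains at most two jumps. Hence $J(H_ua)\leq J(a)+2$, as required.

Put $L=(q-1)(r-1)$ and let $Z$ be the join of $L+1$ copies of $\Z_q$. This is an $L$-dimensional, $(L-1)$-connected simplicial complex whose simplices are permuted freely by $\Z_q$. We build a continuous equivariant map $\Psi:Z\to\mathcal F_{n+2L}$ that sends the $j$-skeleton into $\mathcal F_{n+2j}$. Send one vertex in each orbit to $a^0$. At each later stage, extend over one $j$-simplex in each orbit using the null-homotopy. At every stage, equivariance determines the map on the rest of the orbit.

For $\gamma\in[r]$, let $f_\gamma(a)$ be the measure of $\{t\in[0,1):c(a(t))=\gamma\}$. These functions are continuous and sum to $1$. Send $z\in Z$ to the $q\times r$ matrix
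\[
\Big(f_\gamma(\tau^j\Psi z)-\frac1q\sum_{l\in\Z_q}f_\gamma(\tau^l\Psi z)\Big)_{j\in\Z_q,\ \gamma\in[r]}.
\]
Its row and column sums vanish. Such matrices form a space of dimension $L$, on which cyclic permutation of the rows is free away from $0$. The map is equivariant, so it has a zero. We obtain $a\in\mathcal F_{n+2L}$ such that, for each $\gamma$, the number $f_\gamma(\tau^ja)$ does not depend on $j$.

Choose $\gamma$ with $f_\gamma(a)>0$. For $0\leq j<q$, choose $t_j\in[j,j+1)$ such that $y^{(j)}=a(t_j)+j\one$ has colour $\gamma$. Put $t_q=t_0+q$ and $y^{(q)}=a(t_q)+q\one=y^{(0)}$. Then
\[
y^{(j+1)}-y^{(j)}-\one=a(t_{j+1})-a(t_j)\qquad(0\leq j<q).
\]
Coordinate $i$ of this vector vanishes unless $a_i$ jumps in $(t_j,t_{j+1}]$. So these $q$ vectors have at most $n+2L<q(2r-1)$ nonzero coordinates in total. One of them has at most $2r-2$.
\end{proof}

\section{Polynomial van der Waerden with coherent differences}

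Fix $m\geq2$ in this section, and let $0<\eps<1$. A nonempty set $R\subseteq\{0,1\}^N$ is \emph{$\eps$-coherent} (modulo $m$) if there are $\phi:\Z_m^N\to\Z_m$ and $Y\subseteq\Z_m^N$ with $|Y|>(1-\eps)m^N$ such that
\begin{equation}\label{coh}
\phi(y+v)=\phi(y)+1,\qquad\phi(y+v+v')=\phi(y)+2\qquad(y\in Y,\ v,v'\in R).
\end{equation}
In particular $0\notin R$. Let $V=\bigoplus_\N\Z$. A subset of $V$ is $\eps$-coherent if it is an $\eps$-coherent subset of $\{0,1\}^B$ for some finite set $B$ of coordinates, which we call its \emph{block}.

\begin{lemma}\label{subst}
Let $R\subseteq\{0,1\}^n$ be $\eps/2$-coherent. Let $R_1,\dots,R_n\subseteq V$ be $\eps/(2n)$-coherent, with disjoint blocks. Then
\[
R[R_1,\dots,R_n]=\Big\{\sum_{i=1}^nv_is_i:v\in R,\ s_i\in R_i\Big\}
\]
is $\eps$-coherent.
\end{lemma}

\begin{proof}
Let $(\phi,Y)$ and $(\phi_i,Y_i)$ be witnesses. For $y=(y_1,\dots,y_n)$, with $y_i$ on the $i$th block, put $\Phi(y)=(\phi_i(y_i))_i\in\Z_m^n$. Adding constants to the $\phi_i$ preserves \eqref{coh}. By averaging over these constants, we may assume that $\Phi(y)\notin Y$ for a proportion less than $\eps/2$ of all $y$. So a proportion greater than $1-\eps$ of all $y$ satisfy $\Phi(y)\in Y$ and $y_i\in Y_i$ for every $i$.

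For such $y$, and for $s=\sum v_is_i$ and $s'=\sum v_i's_i'$ in $R[R_1,\dots,R_n]$, we have $\Phi(y+s)=\Phi(y)+v$ and $\Phi(y+s+s')=\Phi(y)+v+v'$. Thus $\phi\circ\Phi$ is a witness.
\end{proof}

\begin{lemma}\label{sperner}
For all $r$ and $\eps$ there are $n$ and an $\eps$-coherent $R\subseteq\{0,1\}^n$ with the following property. For every $r$-colouring of the subsets of $[n]$, there are disjoint $I,J\subseteq[n]$ with $1_J\in R$ such that $I$ and $I\cup J$ have the same colour.
\end{lemma}

\begin{proof}
Let $R_0\subseteq\Z_m^\ell$ consist of the vectors equal to $1$ in all but at most $2r-2$ coordinates. For $y\in\Z_m^\ell$, let $\phi_0(y)$ be a most frequent entry of $y$. Let $Y_0$ be the set of $y$ in which one symbol occurs at least $8r$ more times than each other symbol. Changing at most $4r-4$ entries of such a vector does not change the most frequent symbol. Hence $\phi_0,Y_0,R_0$ satisfy \eqref{coh}.

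For uniformly random $y$, the difference between the counts of two given symbols is a sum of $\ell$ independent, identically distributed, nonconstant variables. By the central limit theorem we may fix $\ell$ so that $|Y_0|>(1-\eps)m^\ell$.

Every $r$-colouring of $\Z_{\geq0}^\ell$ has points $x\leq x'$ (coordinatewise) of the same colour with $x'-x\bmod m\in R_0$. Indeed, assign to each class modulo $m\Z^\ell$ a colour that occurs in that class at points whose least coordinate is arbitrarily large. Theorem \ref{hamming}, applied to this periodic colouring, gives two classes with the same assigned colour whose difference lies in $R_0$. Choose $x$ of that colour in the first class, and then $x'\geq x$ of that colour in the second. By compactness, the same statement holds for colourings of $\{0,\dots,M\}^\ell$, for some $M\geq1$.

Let $n=\ell M$ and split $[n]$ into $\ell$ intervals of length $M$. Let $\sigma:\Z_m^n\to\Z_m^\ell$ be the surjective homomorphism that sums over each interval. Then $R=\{v\in\{0,1\}^n:\sigma(v)\in R_0\}$ is $\eps$-coherent, with witnesses $\phi_0\circ\sigma$ and $\sigma^{-1}Y_0$.

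For $x\in\{0,\dots,M\}^\ell$, let $I(x)$ consist of the first $x_i$ points of the $i$th interval, for each $i$. Colour $x$ by the colour of $I(x)$ and find $x\leq x'$ as above. Take $I=I(x)$ and $J=I(x')\setminus I(x)$.
\end{proof}

\begin{theorem}\label{core}
For all $m\geq2$, all $d,k,r\geq1$ and all $0<\eps<1$, there are $N$ and a set $R\subseteq\{0,1\}^N$ that is $\eps$-coherent modulo $m$ and $(d,k,r)$-large in $\Z^N$.
\end{theorem}

\begin{proof}
Fix $d$. We prove the following statement.
\begin{itemize}
\item[$(*)$] For every system $P$ on $V$ of degree at most $d$, and all $r,\eps$, there is an $\eps$-coherent $(P,r)$-large subset of $V$.
\end{itemize}
The theorem follows by taking $P=P_{d,k}$ and projecting $V$ onto the block.

A \emph{cluster of level $j\geq1$} is a nonempty system of polynomials of degree at most $j$ whose pairwise differences have degree at most $j-1$. Say that $P$ has \emph{type} $w=(w_1,\dots,w_d)\in\Z_{\geq0}^d$ if $P\setminus\{0\}$ is covered by a list of clusters, $w_j$ of which have level $j$. Every system of degree at most $d$ has some type. Compare two types at the last coordinate where they differ. This is a well-ordering, and we prove $(*)$ by induction on the type, for all target groups at once.

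For $w=0$ any coherent set works, for instance a single basis vector. Let $w\neq0$ and assume $(*)$ for all smaller types. Restriction to a subgroup takes clusters to clusters, and deleting finitely many coordinates of $V$ leaves a copy of $V$. So in the induction hypothesis we may require the block to avoid any given finite set.

Let $e$ be the least index with $w_e>0$. For $s_1,\dots,s_n\in V$ and $I\subseteq[n]$, write $s_I=\sum_{i\in I}s_i$.

\begin{claim}
Let $n\geq0$, $r\geq1$ and $0<\eta<1$. Let $P$ be the union of a list of clusters of maps $V\to\Gamma$, with $w_j$ clusters of level $j$ for each $j$. Let $C$ be a cluster of level $e$ in the list. Then there are $\eta$-coherent sets $R_1,\dots,R_n$ with disjoint blocks such that, for every $c:\Gamma\to[r]$, there are $x\in\Gamma$ and $s_i\in R_i$ satisfying
\begin{equation}\label{insens}
c\big(x+q(s_I)+p(s_J)\big)=c\big(x+q(s_{I\cup J})\big)
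\end{equation}
for all $q\in C$, all $p\in P$ and all disjoint $I,J\subseteq[n]$.
\end{claim}

We prove the Claim by induction on $n$, for all $\Gamma,P,C,r$ at once. The case $n=0$ is trivial. Let $n\geq1$.

\emph{Step 1: choice of $R_1,\dots,R_{n-1}$.}
Let $\Lambda$ be the group of all polynomials $V\to\Gamma$ of degree at most $e-1$, not necessarily vanishing at $0$. Regard $\Gamma$ as the subgroup of constants. For $q\in C$ define $\hat q:V\to\Lambda$ by $\hat q(s)=\Delta_sq$. Then $\hat q(0)=0$. For each fixed $y\in V$,
\[
\hat q(s)(y)-q(s)=\Delta_yq(s)-q(y)
\]
has degree at most $e-1$ in $s$. So $C'=C\cup\{\hat q:q\in C\}$ is a cluster of level $e$ with target $\Lambda$.

Replace $C$ by $C'$ in the list. Apply the Claim for $n-1$ to $P\cup C'$ and $C'$, with target $\Lambda$ and $r^{1+|C|}$ colours. This gives $R_1,\dots,R_{n-1}$. By compactness of the space of colourings of $\Lambda$, there is a finite $K\subseteq\Lambda$ in which the base point (called $x$ in the Claim) can always be found. Let $\Sigma$ be the finite set of all $s_I$ with $I\subseteq[n-1]$ and $s_i\in R_i$.

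\emph{Step 2: choice of $R_n$.}
Fix $q_0\in C$. For $p\in P$, $\lambda\in K$ and $a\in\Sigma$ put
\[
p_{\lambda,a}(t)=\lambda(t)-\lambda(0)+p(a+t)-p(a)-q_0(t).
\]
These maps form a system $P''$ with target $\Gamma$. Suppose $p$ lies in a cluster of level $j$ in the list, so that $j\geq e$. Then $p_{\lambda,a}$ differs from $p-q_0$ by a polynomial of degree at most $j-1$. Hence the maps arising from one cluster of level $j$ again form a cluster of level $j$.

The maps arising from $C$ have degree at most $e-1$. They are zero if $e=1$, and otherwise each forms by itself a cluster of level $e-1$. Thus $P''$ has a type $w''$ with $w''_j=w_j$ for $j>e$ and $w''_e=w_e-1$. This type is smaller than $w$.

Put
\[
Z=\{\lambda(0)+q(a)+p(b):\lambda\in K,\ q\in C,\ p\in P,\ a,b\in\Sigma\}.
\]
By $(*)$ for type $w''$, choose an $\eta$-coherent, $(P'',r^{|Z|})$-large set $R_n$ whose block is disjoint from the earlier blocks.

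\emph{Step 3: verification.}
Let $c:\Gamma\to[r]$. Applying the largeness of $R_n$ to the colouring $x\mapsto(c(x+z))_{z\in Z}$ gives $x_1\in\Gamma$ and $t\in R_n$ with
\[
c(x_1+z+p''(t))=c(x_1+z)\qquad(z\in Z,\ p''\in P'').
\]
Put $x_0=x_1-q_0(t)$. Take $z=\lambda(0)+q(a)+p(b)$, and compare $p''=p_{\lambda,b}$ with $p''=q_{\lambda,a}$. We obtain
\begin{equation}\label{swap}
c\big(x_0+\lambda(t)+q(a)+p(b+t)\big)=c\big(x_0+\lambda(t)+q(a+t)+p(b)\big)
\end{equation}
for all $\lambda\in K$, $q\in C$, $p\in P$ and $a,b\in\Sigma$.

Now colour $\Lambda$ with $r^{1+|C|}$ colours by
\[
c'(\lambda)=\Big(c(x_0+\lambda(t)),\ \big(c(x_0+\lambda(t)+q(t))\big)_{q\in C}\Big).
\]
Step 1 gives $\lambda\in K$ and $s_i\in R_i$ ($i<n$) such that
\begin{equation}\label{lifted}
c'\big(\lambda+q'(s_I)+p(s_J)\big)=c'\big(\lambda+q'(s_{I\cup J})\big)
\end{equation}
for all $q'\in C'$, $p\in P$ and disjoint $I,J\subseteq[n-1]$. Set $x=x_0+\lambda(t)$ and $s_n=t$. Fix $q\in C$, $p\in P$ and disjoint $I,J\subseteq[n-1]$.

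The first component of \eqref{lifted}, with $q'=q$, is \eqref{insens} for the pair $(I,J)$.

Next take $q'=\hat q$ and the component indexed by $q$. Since $\hat q(s)(t)+q(t)=q(s+t)$, it reads
\[
c\big(x+q(s_I+t)+p(s_J)\big)=c\big(x+q(s_{I\cup J}+t)\big).
\]
This is \eqref{insens} for $(I\cup\{n\},J)$.

Finally, by \eqref{swap}, the left side of the last display equals $c(x+q(s_I)+p(s_J+t))$. This gives \eqref{insens} for $(I,J\cup\{n\})$, and the Claim is proved.

\smallskip
We now prove $(*)$ for type $w$. The zero map imposes no condition, and enlarging $P$ only strengthens $(*)$. So we may assume that $P$ and $C$ are as in the Claim. Take $n$ and $R$ from Lemma \ref{sperner} for $r$ and $\eps/2$. Take $R_1,\dots,R_n$ from the Claim with $\eta=\eps/(2n)$. By Lemma \ref{subst}, the set $R[R_1,\dots,R_n]$ is $\eps$-coherent.

Given $c:\Gamma\to[r]$, take $x,s_1,\dots,s_n$ satisfying \eqref{insens}, and fix $q\in C$. Colour $I\subseteq[n]$ by $c(x+q(s_I))$, and take $I,J$ from Lemma \ref{sperner}. Then $s_J\in R[R_1,\dots,R_n]$, and $x'=x+q(s_I)$ satisfies
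\[
c(x'+p(s_J))=c(x+q(s_{I\cup J}))=c(x')\qquad\text{for all }p\in P.\qedhere
\]
\end{proof}

\section{Transfer to $G$}

If $G$ has bounded exponent, let $\HH\subseteq\T$ be the subgroup of order $m(G)$. Otherwise let $\HH=\T$. We write $\mu$ for Haar probability measure on any power of $\HH$, and $\|y\|$ for the largest distance of a coordinate of $y$ from $0$ in $\T$.

Call $\pi:G\to G$ \emph{allowed} if it is a translation, or if $G=\Z$ and $\pi\in\Z[x]$ is nonconstant. If $\pi$ is allowed, so is $t\mapsto\pi(h+t)$ for every $h\in G$.

\begin{lemma}\label{chars}
Let $\pi$ be allowed, $Q\subseteq G$ finite, $B$ a Bohr neighbourhood of $0$, $N\geq1$ and $\eta>0$. Let $m\geq2$, with $m=m(G)$ if $G$ has bounded exponent. There are homomorphisms $\theta:\Z^N\to G$ and $\chi:G\to\HH^N$ such that $\|\chi(g)\|<\eta$ for $g\in Q$, and
\[
\pi(\theta v)-\pi(0)\in B,\qquad\|\chi(\pi(\theta v))-v/m\|<\eta\qquad\text{for all }v\in\{0,1\}^N.
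\]
\end{lemma}

\begin{proof}
We may assume $\pi(0)\in Q$. We take $\theta v=\sum v_ig_i$ for suitable $g_i\in G$.

Suppose first that $\pi$ is a translation, so that $\pi(\theta v)=\pi(0)+\theta v$. It suffices to find $g_1,\dots,g_N$ in a prescribed Bohr neighbourhood $B'$ of $0$, and $\chi$, such that $\chi$ is as small as we like on $Q$ and $\chi(g_i)$ is as close as we like to $\mathbf e_i/m$. Here $\mathbf e_i$ is the $i$th basis vector.

\emph{Bounded exponent.} By Pr\"ufer's theorem, $G$ is a direct sum of cyclic groups of prime power order. The least common multiple of the orders that occur infinitely often is $m$. Hence $G=\bigoplus_\N\Z_m\oplus G'$ for some $G'$. Let $b_j$ be the standard generators of the first summand. Let $\psi_j:G\to\HH$ be the coordinate characters, so that $\psi_j(b_j)=1/m$ and $\psi_j$ vanishes on $G'$ and on the other generators.

All but finitely many $\psi_j$ vanish on $Q$. Using a finite colouring adapted to $B'$, choose $2N$ distinct such indices $j_i,j_i'$ with $g_i:=b_{j_i}-b_{j_i'}\in B'$. Take $\chi=(\psi_{j_1},\dots,\psi_{j_N})$.

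\emph{Unbounded exponent.} Let $B'\supseteq\{g:\|\psi(g)\|<\eta'\}$, where $\psi:G\to\T^b$ is a homomorphism. For each $n\geq1$ the group $nG$ is infinite. Its annihilator $\{\xi\in\widehat G:n\xi=0\}$ is therefore a closed subgroup of infinite index, and has Haar measure zero. So, for any countable subgroup $\Xi\leq\widehat G$, almost every $\xi$ satisfies $n\xi\notin\Xi$ for all $n\geq1$.

Nonempty open subsets of $\widehat G$ have positive measure. We can thus choose $\chi_1,\dots,\chi_N$ successively, as small as we like on $Q$, so that no nontrivial integer combination of them lies in the group generated by the coordinates of $\psi$. Then every character of $\T^b\times\T^N$ that vanishes on $(\psi,\chi)(G)$ vanishes on $\{0\}\times\T^N$. By duality, the closure of $(\psi,\chi)(G)$ contains $\{0\}\times\T^N$. This supplies the $g_i$.

\emph{Polynomials on $\Z$.} Let $\pi$ have degree $\ell\geq1$ and leading coefficient $a$. The set $B$ contains a set of the form
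\[
\{n\in M\Z:\|n\alpha_j\|<\eta'\text{ for }j\leq b\},
\]
with $M\geq1$ and $1,\alpha_1,\dots,\alpha_b$ linearly independent over $\mathbb Q$. Extend this list to an independent list by reals $\beta_1,\dots,\beta_N$, chosen so small that $\chi(n)=(n\beta_i)_i$ has norm less than $\eta/2$ on $Q$.

For $g\in(M\Z)^N$, consider the tuple of all $u(g)\gamma\bmod1$, where $u$ runs over the monomials in $N$ variables of degrees $1,\dots,\ell$, and $\gamma$ runs over the $\alpha_j$ and $\beta_i$. Every nontrivial integer combination of the entries is a polynomial in $g$ with an irrational nonconstant coefficient. By Weyl's equidistribution theorem in several variables, these tuples are dense in the corresponding torus. Choose $g$ so that each $g_i^\ell\beta_i$ is close to $1/(am)$ and all other entries are close to $0$.

For $v\in\{0,1\}^N$, the number $\pi(\theta v)-\pi(0)$ is an integer combination of the $u(g)$, with coefficients independent of $g$. The coefficient of $g_i^\ell$ is $av_i$. So this number is divisible by $M$, its product with $\alpha_j$ is close to $0$ modulo $1$, and its product with $\beta_i$ is close to $v_i/m$ modulo $1$. A sufficiently good approximation gives the lemma.
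\end{proof}

Fix $0<\delta<\delta(G)$. Call $W\subseteq G$ \emph{admissible} if there are a finite power $X$ of $\HH$, a homomorphism $\rho:G\to X$ and a closed set $D\subseteq X$ with
\[
\mu(D)>\delta,\qquad\rho(W+W-W)\cap(D-D)=\varnothing.
\]
Subsets of admissible sets are admissible.

There is an admissible singleton $\{g_*\}$. To find one, use Lemma \ref{chars} with $N=1$ and $\pi=\mathrm{id}$, and take $\rho=\chi$. If $\HH=\T$, let $D=[0,\delta']$ with $\delta<\delta'<1/2$, and choose $\chi(g_*)$ close enough to $1/2$. Otherwise let $m=m(G)$, choose $\chi(g_*)=1/m$, and let $D=\{2j/m:0\leq j<\lfloor m/2\rfloor\}$.

\begin{lemma}\label{extend}
Let $Q$ be finite, nonempty and admissible, let $\pi$ be allowed, and let $d,k,r\geq1$. There are a $(d,k,r)$-large set $F\subseteq G\setminus\{0\}$ and a Bohr open admissible set $W\supseteq Q\cup\pi(F)$.
\end{lemma}

\begin{proof}
Let $X,\rho,D$ witness that $Q$ is admissible. Since $D-D$ is closed, there is an open $\Theta\supseteq\rho(Q)$ with
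\begin{equation}\label{theta}
(\Theta+\Theta-\Theta)\cap(D-D)=\varnothing.
\end{equation}
Torsion points are dense in $X$. So there are $z\in X$ and $m\geq2$ with $mz=0$ and $\rho(\pi(0))+z\in\Theta$. In the bounded exponent case we take $m=m(G)$.

Choose $0<\eps<1$ with $(1-\eps)\mu(D)>\delta$. Take $R\subseteq\{0,1\}^N$ from Theorem \ref{core}, with witnesses $\phi,Y$ for \eqref{coh}. For $0<\beta<1/(2m)$ put
\[
\widetilde Y=\{y\in\HH^N:\|y-\bar y/m\|\leq\beta\text{ for some }\bar y\in Y\}.
\]
This is a disjoint union of closed boxes, so $y$ determines $\bar y$. Fix $\beta$ so close to $1/(2m)$ that $\mu(\widetilde Y)>1-\eps$. The set
\[
D'=\{(x,y)\in X\times\widetilde Y:x+\phi(\bar y)z\in D\}
\]
is closed in $X\times\HH^N$, and $\mu(D')=\mu(D)\mu(\widetilde Y)>\delta$.

Choose $\eta>0$ with $2\beta+3\eta<1/m$. Apply Lemma \ref{chars} with $B=\{g:\rho(\pi(0)+g)+z\in\Theta\}$ to obtain $\theta$ and $\chi$. The set $F=\theta(R)$ is $(d,k,r)$-large. It omits $0$: if $\theta v=0$ with $v\in R$, then $\chi(\pi(0))$ is within $\eta$ of both $0$ and $v/m$, which is impossible since $v\neq0$.

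Define Bohr open sets
\begin{align*}
W_0&=\{g:\rho(g)\in\Theta,\ \|\chi(g)\|<\eta\},\\
W_1&=\{g:\rho(g)+z\in\Theta,\ \|\chi(g)-v/m\|<\eta\text{ for some }v\in R\}.
\end{align*}
Then $Q\subseteq W_0$ and $\pi(F)\subseteq W_1$. We show that $(\rho,\chi)$ and $D'$ witness the admissibility of $W=W_0\cup W_1$.

Suppose not. Then there are $(x,y),(x',y')\in D'$ and $w_j\in W_{e_j}$, with $e_j\in\{0,1\}$, such that
\[
(x'-x,\ y'-y)=(\rho,\chi)(w_1+w_2-w_3).
\]
Choose $v_j$ with $\|\chi(w_j)-v_j/m\|<\eta$, where $v_j=0$ if $e_j=0$ and $v_j\in R$ if $e_j=1$. Since $2\beta+3\eta<1/m$, the second coordinate gives
\[
\bar y'+v_3=\bar y+v_1+v_2\quad\text{in }\Z_m^N.
\]
By \eqref{coh}, $\phi(\bar y')+e_3=\phi(\bar y)+e_1+e_2$. Therefore
\[
\big(x'+\phi(\bar y')z\big)-\big(x+\phi(\bar y)z\big)
=\big(\rho(w_1)+e_1z\big)+\big(\rho(w_2)+e_2z\big)-\big(\rho(w_3)+e_3z\big).
\]
The left side lies in $D-D$ and the right side in $\Theta+\Theta-\Theta$. This contradicts \eqref{theta}.
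\end{proof}

\begin{proposition}\label{thin}
Let $\pi$ be allowed and $E\subseteq G$. Let $\mathcal D$ be a nonempty set of pairs $(d,k)$, each with $d\geq\deg\pi$, such that $E$ is $(d,k)$-dense for every $(d,k)\in\mathcal D$. There is $E'\subseteq E$ such that
\begin{enumerate}
\item[(i)] $(E'-h)\setminus\{0\}$ is $(d,k)$-large for all $h\in G$ and $(d,k)\in\mathcal D$;
\item[(ii)] every finite subset of $\pi(E')$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate the quadruples $(h,d,k,r)$ with $h\in G$, $(d,k)\in\mathcal D$ and $r\geq1$. We build finite sets $\varnothing=S_0\subseteq S_1\subseteq\dots\subseteq E$ such that each $Q_j=\{g_*\}\cup\pi(S_j)$ is admissible.

Let $(h,d,k,r)$ be the $j$th quadruple. Apply Lemma \ref{extend} to $Q_{j-1}$ and $t\mapsto\pi(h+t)$, obtaining $F$ and $W$. By Lemma \ref{perturb}, applied to $E-h$, the set
\[
\{t\in(E-h)\setminus\{0\}:\pi(h+t)\in W\}
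\]
is $(d,k,r)$-large. Choose a finite $(d,k,r)$-large subset $F'$ of it, and put $S_j=S_{j-1}\cup(h+F')$. Then $Q_j\subseteq W$, so $Q_j$ is admissible. Finally take $E'=\bigcup_jS_j$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that every finite subset of $W\subseteq G$ is admissible. Then $W$ is not a set of measurable recurrence. Moreover, there is $A\subseteq G$ with
\[
d^*(A)\geq\delta,\qquad(A-A)\cap(W+W-W)=\varnothing,\qquad\sup_{F\text{ finite}}d^*(A+F)=1.
\]
\end{lemma}

\begin{proof}
Write $W$ as an increasing union of finite sets, with witnesses $X_j,\rho_j,D_j$. Let $\nu_j$ be the law of the random set $\{g:x+\rho_j(g)\in D_j\}$, where $x\in X_j$ is Haar distributed. This is a shift invariant probability measure on $\{0,1\}^G$, whose points we regard as sets $A\subseteq G$.

Let $\nu$ be a weak* limit of a subsequence. Cylinder sets are clopen. So $\nu(0\in A)\geq\delta$, and $\nu$-almost every $A$ satisfies $(A-A)\cap(W+W-W)=\varnothing$. Passing to a suitable ergodic component, we may assume that $\nu$ is ergodic. Since $W\subseteq W+W-W$, the cylinder $\{A:0\in A\}$ shows that $W$ is not a set of measurable recurrence.

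Apply the mean ergodic theorem along a F{\o}lner sequence, and pass to a subsequence by a diagonal argument. For almost every $A$ and every finite $F$, the density of $A+F$ along this subsequence equals $\nu\{A_1:0\in A_1+F\}$. This number is at least $\delta$ for $F=\{0\}$. It tends to $1$ as $F$ increases to $G$, because ergodicity makes the random set almost surely nonempty.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Construction for Theorems \ref{A}, \ref{B} and \ref{C}]
The set $G$ is $(d,k)$-dense for all $d,k$, since every translate of it contains $0$. So the existence part of Theorem \ref{A} is the case $E=G$ of Theorem \ref{B}.

For Theorem \ref{B}, list the translations of $G$ as $\pi_1=\mathrm{id},\pi_2,\dots$. For Theorem \ref{C}, take $E=\Z$ and list instead all nonconstant elements of $\Z[x]$, again with $\pi_1=\mathrm{id}$. Let $\mathcal D$ be the set of pairs $(d,k)$ for which $E$ is $(d,k)$-dense. It contains $(1,1)$.

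Repeated use of Proposition \ref{thin} gives $E\supseteq E_1\supseteq E_2\supseteq\cdots$ such that, for each $j$:
\begin{itemize}
\item $(E_j-h)\setminus\{0\}$ is $(d,k)$-large for all $h\in G$ and $(d,k)\in\mathcal D$;
\item every finite subset of $\pi_j(E_j)$ is admissible.
\end{itemize}
In the case of Theorem \ref{C}, the proposition gives the first property for all $d\geq\deg\pi_j$ and all $k$, and this implies it for all $d,k$.

Enumerate the quadruples $(h_j,d_j,k_j,r_j)$ with $h_j\in G$, $(d_j,k_j)\in\mathcal D$ and $r_j\geq1$. Choose a finite $F_j\subseteq E_j\setminus\{h_j\}$ such that $F_j-h_j$ is $(d_j,k_j,r_j)$-large. Put $S=\bigcup_jF_j$. Then (a$'$) holds, $S\subseteq E_1$, and $S\setminus E_j$ is finite for every $j$.

By Lemma \ref{limit}, $\pi_j(E_j)$ is not a set of measurable recurrence. Neither is a singleton $\{g\}$ with $g\neq0$: consider the set $\{x:x(0)=1,\ x(g)=0\}$ in the Bernoulli shift on $\{0,1\}^G$. Product systems show that failure of measurable recurrence is preserved by finite unions. Hence $\pi_j(S)\setminus\{0\}$ is not a set of measurable recurrence for any $j$. This proves (b) and the additional assertion of Theorem \ref{C}.

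Apply Lemma \ref{limit} to $W=S$. The resulting set $A$ satisfies (c). Choose a finite $F$ with $d^*(A+F)>1-\eps$, and put $A'=A+F$. Since $A-A$ misses $S+S-S$, no two points of $A+S$ differ by an element of $S$.

If $A'+S$ were piecewise syndetic, then a union of some number $r$ of translates of $A+S$ would contain a translate of every finite set. Every finite subset of $G$ would then have an $r$-colouring with no monochromatic pair $x,x+s$, $s\in S$. By compactness so would $G$. This is impossible because $S$ is $(1,1)$-large, and (d) follows.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{A}]
Let $d^*(A)\geq\delta(G)$. Furstenberg's correspondence principle (see the appendix of \cite{G17}) gives a probability preserving action $(X,\mu,T)$ and a set $D$ with $\mu(D)\geq\delta(G)$, such that $\mu(D\cap T^sD)=0$ for all $s\notin A-A$.

If $G$ has unbounded exponent, put $m=2$ and $G_0=G$. Otherwise put $m=m(G)$ and $G_0=\{g:mg=0\}$. In both cases $\delta(G)=\lfloor m/2\rfloor/m$. Also $G_0$ has finite index, so it is Bohr open. Let $S_0=G_0\setminus(A-A)$. If $S_0$ is empty we are done, so suppose it is not.

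For $s\in S_0$ we have
\[
\sum_{j=0}^{m-1}1_D\circ T^{js}\leq\lfloor m/2\rfloor\quad\text{almost everywhere},
\]
because no two cyclically consecutive terms both equal $1$. The integral of the left side is at least $\lfloor m/2\rfloor$, so equality holds almost everywhere. Thus $\mu(D)=\delta(G)$, and the nonzero function $f=1_D-\mu(D)$ satisfies $\sum_{j<m}f\circ T^{js}=0$ for all $s\in S_0$.

Let $\sigma$ be the spectral measure of $f$ on $\widehat G$. It is nonzero. For each $s\in S_0$ we have $\sum_{j<m}\exp(2\pi i\,j\xi(s))=0$ for $\sigma$-almost every $\xi$. Since $S_0$ is countable, one character $\xi$ satisfies this for all $s\in S_0$. Then $\|\xi(s)\|\geq1/m$ on $S_0$, and so
\[
A-A\supseteq\{g\in G_0:\|\xi(g)\|<1/m\}.
\]
This is a Bohr neighbourhood of $0$. By Lemma \ref{basic}(iii), it meets every set of topological recurrence.
\end{proof}

\end{document}
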